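\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{How to Sell Information from a Fixed Set of Signals:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of revenue-optimal menus of experiments in the model of Bergemann, Bonatti and Smolin. Cai and Velegkas showed that, with a constant number of states and a best response oracle, the problem has an additive FPTAS whose running time does not depend on the number of actions. We give a short, self-contained proof. One division with remainder moves every experiment onto a fixed set of signals, on which the seller's problem is an explicit linear program. The proof needs neither action recommendations nor a separation oracle. For $d$ states and revenue loss $O(\sqrt\eps)$, it also lowers the number of signals from $O(d^{d^2}/\eps^{d^2+d})$ to $(9/\eps)^d$. Separately, we reprove their theorem on competing buyers by reducing it to the allocation of a single item. This shows that the seller loses nothing by disclosing her signaling scheme to the winner.
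\end{abstract}

\section{Introduction}

Consider a shipping company that must plan its routes before it knows whether a storm will arrive. A forecaster can sell it a prediction, and can offer predictions of different quality at different prices. The company has a private opinion about the weather, which determines what each prediction is worth to it. There are only a few weather scenarios, but far too many route plans to list. Still, for any given belief about the weather, the company's software can find the best plan. Is this enough for the forecaster to design her products?

Cai and Velegkas~\cite{CV} showed that it is. They work in the model of Bergemann et al.~\cite{BBS}, where a seller posts a menu of priced experiments and a buyer's type is his prior over $d$ states. Their main approximation theorem (Result~II in~\cite{CV}) assumes access to the buyer's actions only through a \emph{best response oracle}. It computes a menu with revenue $\opt-O(\sqrt\eps)$, using time and queries polynomial in the number of types and in
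\[
K_0=d^{d^2}/\eps^{d^2+d}.
\]
Each experiment in that menu has $O(K_0)$ signals, and each type uses $O(K_0)$ actions. Our goal is a simpler proof of this theorem. The proof also gives better parameters.

\begin{quote}
\textbf{Result A:} The theorem holds with revenue $\opt-2\sqrt\eps$ and with $K=(9/\eps)^d$ in place of $K_0$. The algorithm makes at most $K$ non-adaptive queries per type and then solves one explicit linear program. (Theorem~\ref{thm:main})
\end{quote}

Since $K\le 9K_0$ for all $d\ge1$ and $\eps\le1$, every guarantee of the original theorem follows.

Cai and Velegkas also consider several buyers with explicitly given payoffs, only one of whom may be informed (Result~III in~\cite{CV}). We reprove that theorem too, including its description of the optimal mechanism. This part is independent of Result~A.

\begin{quote}
\textbf{Result B:} An optimal mechanism for competing buyers can be read off one explicit linear program of polynomial size. In this mechanism, the winner's experiment depends only on his own report. (Theorem~\ref{thm:multi})
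\end{quote}

\paragraph*{Our Approach:} The proof of the FPTAS in~\cite{CV} merges similar signals, rounds the merged signals on a second and much finer grid, repairs the prices, and collects the actions that the rounded signals induce. It then optimizes over experiments that recommend these actions. A buyer who misreports may respond to a recommendation with any action at all. The resulting LP therefore needs helper variables and constraints for every action, and it is solved by the ellipsoid method with a separation oracle.

We fix the likelihood ratios of the signals in advance and optimize only their weights. Each type's response to each signal is then known before the optimization starts. Thus the value of an experiment is linear in the weights, for truthful and misreporting buyers alike, and actions do not appear in the LP. To reach the fixed signals, we round each signal down and reveal the state with the leftover probability. This changes every value by at most $\eps$, and the usual price discount absorbs the change.

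With several buyers, we observe that the only constraint linking them concerns who wins. The experiments can be chosen for each buyer separately, and feasibility becomes a question about a single item.

\subsection{Related Work}

\paragraph*{Relationship with Information Pricing.} The closest work is~\cite{CV}, whose proof of the oracle FPTAS is the only earlier one known to us. Li et al.~\cite{LRSYZ} handle large state spaces by sampling, in time polynomial in the number of actions. Wu et al.~\cite{WJFLR} give an FPTAS for an arbitrage-free variant with constantly many types and actions. Neither result covers an implicit action set. Pricing information through an LP whose variables are weights on finitely many posteriors goes back to Babaioff et al.~\cite{BKP}. Our LP has this form, on a set of signals that does not depend on the payoffs or the priors.

\paragraph*{Relationship with Information Design.} Treating a signaling scheme as a distribution over posteriors is the method of Kamenica and Gentzkow~\cite{KG}. Splitting posteriors into nearby grid points is a standard way to make it algorithmic~\cite{CCDEHT,ACWX}, and Castiglioni et al.~\cite{CBMRG} apply it to a seller who cares about the buyer's action. Lemma~\ref{lem:split} is a variant of this idea. It works on likelihood vectors, so one split serves all priors, and it needs no sampling argument.

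\paragraph*{Relationship with Auction Design.} The discount in Lemma~\ref{lem:discount} is well known. It is usually attributed to Nisan (see~\cite{BBHM}, and also~\cite{MP,DW}), and it is the step that our proof of the FPTAS shares with~\cite{CV}. For several buyers we follow the multi- to single-agent reduction of Alaei et al.~\cite{AFHHM} and use their token-passing formulation. The role of priority rules goes back to Border~\cite{Border}. Lemma~\ref{lem:decompose} is a form of the standard algorithmic proof of Carath\'eodory's theorem~\cite{GLS}. We claim no novelty for these tools, and we include their proofs.

\section{Preliminaries}

\paragraph*{Model and Notation.} There is a set $\Omega$ of $d$ states and a finite set $A$ of actions. Action $a$ gives the buyer utility $u_{\omega,a}\in[0,1]$ in state $\omega$. His private type is a prior $\theta\in\Delta\Omega$, drawn from a known distribution $F$ on a finite set $\Theta$. We write $e_\omega$ for the unit vectors of $\R^\Omega$ and $\one$ for their sum. All input numbers are rational, and running times suppress a polynomial dependence on their bit length.

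\paragraph*{Experiments and Their Values.} We identify a signal with its \emph{column} $c\in\R^\Omega_{\ge0}$, where $c_\omega$ is the probability that the signal is sent in state $\omega$. An \emph{experiment} $E$ is then a finite list of columns that sum to $\one$. The buyer takes his best action after each signal, so his value for $E$ is
\[
V_\theta(E)=\sum_{c\in E}f_\theta(c),\qquad\text{where}\qquad
f_\theta(c)=\max_{a\in A}\sum_{\omega}\theta_\omega c_\omega u_{\omega,a}.
\]
The function $f_\theta$ is a maximum of linear functions with nonnegative coefficients. Hence it is \emph{monotone}, \emph{subadditive} and \emph{homogeneous}, the last meaning $f_\theta(\lambda c)=\lambda f_\theta(c)$ for $\lambda\ge0$. Also $f_\theta(e_\omega)\le\theta_\omega$. The \emph{null experiment} has the single column $\one$. Its value is the base utility $u(\theta)=f_\theta(\one)$, and subadditivity gives $V_\theta(E)\ge u(\theta)$ for every $E$.

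\paragraph*{IC and IR Menus.} A menu assigns to each type an experiment $E(\theta)$ and a price $t(\theta)\in[0,1]$. It is \emph{incentive compatible} (IC) and \emph{individually rational} (IR) if, for all $\theta,\theta'\in\Theta$,
\[
V_\theta(E(\theta))-t(\theta)\ge V_\theta(E(\theta'))-t(\theta')
\qquad\text{and}\qquad
V_\theta(E(\theta))-t(\theta)\ge u(\theta).
\]
Its revenue is $\sum_\theta F(\theta)t(\theta)$, and $\opt$ is the supremum of the revenue over IC and IR menus. Any finite list of priced experiments that includes a free one yields an IC and IR menu, by assigning each type a favorite entry.

\paragraph*{Best Response Oracle.} Given a belief, the oracle returns an action of maximum expected utility. As in~\cite{CV}, the utilities of a returned action can be read. One query, at the belief proportional to $(\theta_\omega c_\omega)_\omega$, therefore gives $f_\theta(c)$ and an action attaining it. If that vector is zero, then $f_\theta(c)=0$ and no query is needed.

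\section{Near-Optimal Menu for a Single Agent}\label{sec:single}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$ and $K=(9/\eps)^d$. With at most $K$ non-adaptive oracle queries per type and in time $\poly(|\Theta|,K)$, one can compute an IC and IR menu with revenue at least $\opt-2\sqrt\eps$. Every experiment in it has at most $K$ signals. The algorithm also finds, for each type $\theta$, a set $A_\theta$ of at most $K$ actions that contains a best response of $\theta$ to every signal in the menu.
\end{theorem}

We begin with the fixed signals. Let $N=d\lceil1/\eps\rceil$ and
\[
G=\{g\in\mathbb Z^\Omega_{\ge0}:\|g\|_1\le N\},\qquad\text{so that}\qquad
|G|=\binom{N+d}{d}\le\Big(\frac{e(N+d)}{d}\Big)^{d}\le\Big(\frac{3e}{\eps}\Big)^{d}\le K.
\]
The set $G$ contains $\one$ and every $e_\omega$. A \emph{grid experiment} is one whose columns are nonnegative multiples of vectors in $G$. Our first lemma approximates any experiment by a grid experiment.

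\begin{lemma}\label{lem:split}
For every experiment $E$ there is a grid experiment $\widetilde E$ such that $0\le V_\theta(\widetilde E)-V_\theta(E)\le\eps$ for all $\theta$.
\end{lemma}

\begin{proof}
For each nonzero column $c$ of $E$, put $\delta_c=\|c\|_1/N$ and divide with remainder:
\[
c=\delta_c\,g+r,\qquad g=\lfloor c/\delta_c\rfloor\in G,\qquad 0\le r_\omega<\delta_c .
\]
Replace $c$ by the column $\delta_c\,g$ and the columns $r_\omega e_\omega$, $\omega\in\Omega$. These sum to $c$, so the result is a grid experiment. Subadditivity gives the first inequality below. Monotonicity and $f_\theta(e_\omega)\le\theta_\omega$ give the second.
\[
f_\theta(c)\;\le\; f_\theta(\delta_c\,g)+\sum_\omega f_\theta(r_\omega e_\omega)\;\le\; f_\theta(c)+\sum_\omega\theta_\omega r_\omega\;\le\; f_\theta(c)+\delta_c .
\]
Now sum over $c$. The columns of $E$ add up to $\one$, so $\sum_c\delta_c=d/N\le\eps$.
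\end{proof}

A small change in values may send a buyer to a much cheaper experiment. A proportional discount prevents this.

\begin{lemma}\label{lem:discount}
Consider finitely many items with prices $t_i\in[0,1]$, and valuations $v,\tilde v$ such that all the differences $\tilde v_i-v_i$ lie in one interval of length $\eps$. If item $j$ maximizes $v_i-t_i$ and item $k$ maximizes $\tilde v_i-(1-\sqrt\eps)t_i$, then $(1-\sqrt\eps)t_k\ge t_j-2\sqrt\eps$.
\end{lemma}

\begin{proof}
Adding $v_j-t_j\ge v_k-t_k$ to $\tilde v_k-(1-\sqrt\eps)t_k\ge\tilde v_j-(1-\sqrt\eps)t_j$ gives
\[
\sqrt\eps\,(t_j-t_k)\le(\tilde v_k-v_k)-(\tilde v_j-v_j)\le\eps .
\]
Hence $(1-\sqrt\eps)t_k\ge t_k-\sqrt\eps\ge t_j-2\sqrt\eps$.
\end{proof}

It remains to find the best menu of grid experiments. The LP in Figure~\ref{fig:single} does this.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Variables:} weights $x_g(\theta)\ge0$ and prices $t(\theta)\in[0,1]$, for $g\in G$ and $\theta\in\Theta$.

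\smallskip
\textbf{Linear Program:}
\begin{align*}
\max\quad&\sum_\theta F(\theta)t(\theta)\\
\text{s.t.}\quad&\sum_g f_\theta(g)x_g(\theta)-t(\theta)\ge\sum_g f_\theta(g)x_g(\theta')-t(\theta')&&\forall\theta,\theta'\quad\text{(IC)}\\
&\sum_g f_\theta(g)x_g(\theta)-t(\theta)\ge f_\theta(\one)&&\forall\theta\quad\text{(IR)}\\
&\sum_g x_g(\theta)\,g=\one&&\forall\theta
\end{align*}
\end{minipage}}
\caption{The best menu of grid experiments. The numbers $f_\theta(g)$ are constants.}\label{fig:single}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Query the oracle for $f_\theta(g)$, for all $\theta\in\Theta$ and $g\in G$, and let $A_\theta$ be the set of actions returned for $\theta$. Solve the LP in Figure~\ref{fig:single}, which has size $\poly(|\Theta|,K)$. Offer type $\theta$ the experiment with columns $x_g(\theta)g$, $g\in G$, at price $t(\theta)$. Scaling a column preserves best responses, so the claims about signals and actions hold.

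By homogeneity, type $\theta$ values the experiment with columns $x_g\,g$ at $\sum_g f_\theta(g)x_g$. Every grid experiment can be put in this form, with no change in values, by adding up the multiples of each $g$. The LP therefore maximizes revenue over exactly the IC and IR menus of grid experiments.

To bound its optimum, take any IC and IR menu together with the free null experiment. Replace each experiment $E$ by $\widetilde E$ from Lemma~\ref{lem:split}, multiply all prices by $1-\sqrt\eps$, and let every type choose again. A free experiment is still on offer, so this gives an IC and IR menu of grid experiments. By Lemma~\ref{lem:discount}, no type's payment falls by more than $2\sqrt\eps$. The LP optimum is thus at least $\opt-2\sqrt\eps$.
\end{proof}

This completes the proof of the main theorem. We record two further properties that are also obtained in~\cite{CV}.

\begin{remark}\label{rem:responsive}
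The menu can be made \emph{responsive}, so that signals are recommendations which the intended type follows. In $E(\theta)$, add up the columns to which $\theta$ responds with the same action of $A_\theta$. His value is unchanged, and by subadditivity no other type's value increases.
\end{remark}

\begin{corollary}\label{cor:few}
Let $\eps\in(0,1]$ have a rational square root. Within the bounds of Theorem~\ref{thm:main}, one can compute an IC and IR menu with revenue at least $\opt-4\sqrt\eps$ that has at most $K$ distinct experiments besides the null one.
\end{corollary}

\begin{proof}
Group the types by $\lfloor N\theta\rfloor\in G$. Two types in a group are at total variation distance at most $d/(2N)\le\eps/2$. As a function of $\theta$, the value $V_\theta(E)$ is a maximum of linear functions with coefficients in $[0,1]$, one for each map from signals to actions. So the two types' values for any experiment differ by at most $\eps/2$.

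From the menu of Theorem~\ref{thm:main}, keep only the entry of a highest-paying type $\theta^*$ in each group. Add the free null experiment, multiply the prices by $1-\sqrt\eps$, and let every type choose again. By Lemma~\ref{lem:discount} with $v=V_{\theta^*}$ and $\tilde v=V_\theta$, each $\theta$ in the group of $\theta^*$ pays at least $t(\theta^*)-2\sqrt\eps\ge t(\theta)-2\sqrt\eps$.
\end{proof}

\section{Multi-Agent Setting}\label{sec:multi}

\paragraph*{Input Model and Notation.} There are now $n$ buyers with independent types, $m=|A|$ actions, and explicitly given utilities $u^i_{\omega,a}$. Let $T_i$ be the type set of buyer $i$, let $T$ be the disjoint union of these sets, and let $D=|T|$. A type $s\in T_i$ has probability $F(s)>0$. If its prior is $\theta$, we put
\[
b^s_a=(\theta_\omega u^i_{\omega,a})_{\omega\in\Omega},\qquad f_s(c)=\max_a\, b^s_a\cdot c,\qquad u(s)=f_s(\one).
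\]

\paragraph*{Mechanisms and Reduced Forms.} The model is that of~\cite{CV}. The buyers report their types privately. The seller picks at most one winner, independently of the state, and sends him a signal from an experiment that may depend on all the reports. He sees the signal but not the experiment. A buyer who reports $s$ pays $t(s)$.

Let $p(s)$ be the probability that report $s$ wins when the others are truthful. Let $\pi_\sigma(s)\in\R^\Omega_{\ge0}$ list, for each state, the probability that it wins and receives signal $\sigma$. We call $\pi$ the \emph{reduced form}. It satisfies $\sum_\sigma\pi_\sigma(s)=p(s)\one$, and a buyer of type $s$ who reports $s'$ has utility
\begin{equation}\label{eq:utility}
\sum_\sigma f_s(\pi_\sigma(s'))+(1-p(s'))u(s)-t(s').
\end{equation}
The mechanism is \emph{Bayesian incentive compatible} (BIC) if $s'=s$ always maximizes~\eqref{eq:utility}. It is \emph{interim individually rational} (IIR) if truthful utility is always at least $u(s)$.

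Suppose that signals are actions, and let $\Pi^i_{\omega,a}$ be the probability, at a given profile $(s_1,\dots,s_n)$, that buyer $i$ wins and receives $a$ in state $\omega$. A \emph{virtual payoff maximizer} (VPM)~\cite{CV} is specified by matrices $X(s)\in\R^{\Omega\times A}$. At every profile it chooses a feasible $\Pi$ that maximizes $\sum_i\langle\Pi^i,X(s_i)\rangle$.

\begin{theorem}\label{thm:multi}
A revenue-optimal BIC and IIR mechanism can be computed by solving one explicit LP of size $\poly(n,m,d,D)$. In this mechanism, the winner's experiment depends only on his own report. In polynomial time one can also find a distribution over at most $mdD+1$ VPMs with the same reduced form.
\end{theorem}

\subsection{Feasibility of Winning Probabilities}

Let $P\subseteq\R^T$ be the set of vectors $p$ that arise from some randomized rule for picking at most one winner. Add a dummy type $0$ that stands for the seller, and put $T_{<i}=\{0\}\cup T_1\cup\dots\cup T_{i-1}$. A \emph{priority rule} orders $T\cup\{0\}$ and picks the highest among $0$ and the reports. If it picks $0$, nobody wins. We call its vector $p$ a \emph{priority vector}. This vector is easy to compute: $p(s)=0$ if $s$ ranks below $0$, and otherwise $p(s)$ is the product, over the other buyers, of the probability of ranking below $s$.

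\begin{lemma}[cf.~\cite{Border,AFHHM}]\label{lem:token}
$P$ is the convex hull of the priority vectors, and a priority vector maximizing a given linear function over $P$ can be found by sorting. Moreover, $p\in P$ if and only if there are $x,y$ such that $y_0(0)=1$ and, for all $i\in[n]$, $h\in T_{<i}$ and $s\in T_i$,
\begin{equation}\label{eq:token}
\begin{aligned}
&0\le x_{hs}\le F(s)\,y_{i-1}(h), &\qquad& y_i(s)=\sum_{h'\in T_{<i}}x_{h's},\\
&y_i(h)=y_{i-1}(h)-\sum_{s'\in T_i}x_{hs'}, && F(s)\,p(s)=y_n(s).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the convex hull of the priority vectors, and let $Q$ be the convex set of vectors $p$ for which the system is solvable. We show $Q\subseteq P\subseteq H\subseteq Q$.

Give a token to $0$ and visit the buyers in order. A buyer of type $s$ takes the token from its current holder $h$ with some probability $\rho_{hs}$, and the last holder wins. Let $y_i$ be the distribution of the holder after round $i$. The type of buyer $i$ is independent of the earlier rounds, so $y$ and $x_{hs}=\rho_{hs}F(s)y_{i-1}(h)$ solve the system. Conversely, induction on $i$ shows that every solution arises in this way, with $\rho_{hs}=x_{hs}/(F(s)y_{i-1}(h))$ and $0/0=0$. Thus $Q$ consists of the vectors of these token rules, and $Q\subseteq P$.

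For $w\in\R^T$, give type $s$ the score $w(s)/F(s)$ and give $0$ the score zero. Then $w\cdot p$ is the expected score of the selected type. The priority rule that sorts by score maximizes it at every profile. So no hyperplane strictly separates a point of $P$ from the polytope $H$, and $P\subseteq H$.

Finally, a priority rule is the token rule in which $s$ takes the token exactly when it outranks $h$. Since $Q$ is convex, $H\subseteq Q$.
\end{proof}

The next lemma is needed only for the statement about VPMs.

\begin{lemma}\label{lem:decompose}
A rational point $p\in P$ can be written in polynomial time as a convex combination of at most $D+1$ priority vectors, given with their orders.
\end{lemma}

\begin{proof}
Let $C\subseteq\R^{D+1}$ be the cone generated by $\{1\}\times P$, and let $C^*$ be the set of linear functions that are nonnegative on $C$. LP duality applied to~\eqref{eq:token} describes $C^*$ by a linear system of polynomial size, with auxiliary variables. We maintain $r\in C$ and $L\in C^*$ with $L(r)=0$, starting from $r=(1,p)$ and $L=0$.

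While $r\ne0$, find a priority vector $q$ that minimizes $L(1,q)$, and put $v=(1,q)$. Since $r$ is a positive multiple of a point of $\{1\}\times P$, we have $L(v)=0$. Compute a basic optimal solution $\ell$ of
\[
\lambda=\min\{\ell(r):\ell\in C^*,\ \ell(v)=1\}.
\]
The first coordinate function is feasible, and $\lambda\ge0$. Every $\ell'\in C^*$ satisfies $\ell'(r)\ge\lambda\ell'(v)$, so $r-\lambda v\in C$ by Farkas' lemma. Replace $(r,L)$ by $(r-\lambda v,L+\ell)$, which preserves the invariant.

From then on $L\ge\ell\ge0$ on $C$. So $\ell$ vanishes on all later choices of $v$, while it equals $1$ on the current one. The chosen vectors are therefore linearly independent. Hence the process stops within $D+1$ rounds, and then $(1,p)$ is the sum of the terms $\lambda v$. The bit length of $\ell$ is polynomial in that of its constraints, which do not involve $r$. So each update $r\mapsto r-\ell(r)v$ adds only polynomially many bits.
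\end{proof}

\subsection{The Optimal Mechanism}

The LP is in Figure~\ref{fig:multi}. Its incentive constraints are those of~\cite{CV}, where the helper variables are credited to Chen et al.~\cite{CXZ}. The difference is the last constraint, which involves only $p$. It replaces the separation oracle for the set of all reduced forms that is constructed in~\cite{CV}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Variables:} $\pi_a(s)\in\R^\Omega_{\ge0}$, $p(s)$, $t(s)$, $z_a(s,s')$, and $x,y$ from Lemma~\ref{lem:token}. Here $s,s'$ are types of the same buyer. We abbreviate
\[
U(s)=\sum_a b^s_a\cdot\pi_a(s)+(1-p(s))u(s)-t(s).
\]
\textbf{Linear Program:}
\begin{align*}
\max\quad&\sum_{s\in T}F(s)t(s)\\
\text{s.t.}\quad&U(s)\ge\sum_a z_a(s,s')+(1-p(s'))u(s)-t(s')&&\forall s,s'\quad\text{(BIC)}\\
&z_a(s,s')\ge b^s_{a'}\cdot\pi_a(s')&&\forall s,s',a,a'\\
&U(s)\ge u(s)&&\forall s\quad\text{(IIR)}\\
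&\sum_a\pi_a(s)=p(s)\one&&\forall s\\
&(p,x,y)\text{ satisfies the system of Lemma~\ref{lem:token}}
\end{align*}
\end{minipage}}
\caption{An explicit LP for competing buyers.}\label{fig:multi}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take any BIC and IIR mechanism. Replace each signal sent to report $s$ by a best response of $s$ to it. As in Remark~\ref{rem:responsive}, truthful utilities are unchanged and no utility in~\eqref{eq:utility} increases. Truthful utility now equals $U(s)$. Setting $z_a(s,s')=f_s(\pi_a(s'))$ and using Lemma~\ref{lem:token}, we get a feasible solution with the same revenue.

Conversely, take a feasible solution. Pick the winner by the token rule given by $x,y$, and charge the prices $t$. If the winner reported $s$, run the experiment with columns $\pi_a(s)/p(s)$. (If $p(s)=0$, use any experiment with signals in $A$.) This mechanism has reduced form $\pi$. The truthful utility of $s$ is at least $U(s)$. By the constraints, $U(s)$ is at least $u(s)$ and at least the utility~\eqref{eq:utility} of every report. The mechanism is thus BIC and IIR, which proves the first two claims.

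For the last claim, consider a priority rule together with maps $\alpha_s:\Omega\to A$, where a winner $s$ is sent $\alpha_s(\omega)$. This scheme is a VPM. Indeed, choose distinct scores $w(s)$ that agree with the priority order and have $w(0)=0$. Set $X_{\omega,a}(s)=w(s)/d$ if $a=\alpha_s(\omega)$, and $X_{\omega,a}(s)=w(s)/d-1$ otherwise. The scheme is then the unique maximizer at every profile.

Now draw a priority rule from the decomposition of $p$ in Lemma~\ref{lem:decompose}. Independently, draw one uniform $\xi\in[0,1)$. Let $\alpha_s(\omega)$ be the $\xi$-quantile, in a fixed order on $A$, of the signal that the experiment of $s$ sends in state $\omega$. The resulting reduced form is $\pi$. As $\xi$ varies, the family $(\alpha_s)_s$ changes at most $(m-1)dD$ times. We have thus written $\pi\in\R^{mdD}$ as an explicit convex combination of the reduced forms of polynomially many VPMs. While more than $mdD+1$ of them have positive weight, find an affine dependence among them and shift the weights along it until one vanishes. This preserves $\pi$, and hence BIC, IIR and the revenue.
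\end{proof}

With $n=1$ and the added constraint $p\equiv1$, the same argument gives the exact algorithm for a single buyer with explicit utilities (Result~I in~\cite{CV}).

\section{Further Extensions and Future Directions}

\subsection{Extensions of the Model}

\paragraph*{Private Payoffs:} The proofs of Theorems~\ref{thm:main} and~\ref{thm:multi} never use that different types share a utility matrix. Both theorems therefore hold when a type also specifies utilities in $[0,1]$. For Theorem~\ref{thm:main}, the oracle must then answer for each type.

\paragraph*{Disclosed Signaling Schemes:} Cai and Velegkas ask whether the multi-agent problem remains tractable when the winner is told which signaling scheme was used. It does, and the optimal revenue is the same. A mechanism with disclosure can be simulated without it, by making the description of the scheme part of the signal. So disclosure cannot raise revenue. On the other hand, in the token mechanism of Theorem~\ref{thm:multi} the winner already knows his experiment from his own report. That mechanism therefore stays BIC and IIR under disclosure. This remains true if he is also told his winning probability at the realized profile, which is independent of the state and the signal given his report.

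\subsection{Future Directions}

\begin{enumerate}
\item For fixed $\eps$, our running time is singly exponential in the number of states. Is an exponential number of oracle queries necessary?
\item The square root in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:discount}. Does the LP in Figure~\ref{fig:single} ever lose revenue of order $\sqrt\eps$, or is its true loss smaller?
\end{enumerate}

\end{document}
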